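\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\hM}{\widehat M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\sE}{\mathscr E}
\newcommand{\Tr}{\operatorname{Tr}_\Gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dimG}{\dim_\Gamma}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Adiabatic Limits of Eta Invariants without a Spectral Gap}
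\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the adiabatic limit formula for the eta invariant of the signature operator on equivariant fibrations with noncompact fibres. Nothing is assumed about the fibrewise spectrum near zero. The limit is the sum of an eta form term, an $L^2$-eta invariant of the base, and the von Neumann signatures of a spectral sequence. This extends the theorem of Bismut--Cheeger and Dai to arbitrary Galois coverings and to developable Riemannian foliations, whose leaves may be dense.
\end{abstract}
\maketitle

\section{Introduction}

The adiabatic limit of eta invariants was proposed by Witten \cite{Wi} and computed by Bismut--Cheeger \cite{BC} and Dai \cite{Dai}. We recall the result for the signature operator. Let $M$ be a closed oriented manifold of dimension $4k-1$, and let $\pi:M\to B$ be a Riemannian submersion onto an oriented manifold, with fibre $X$. For $T\geq1$ put
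\begin{equation}\label{gT}
g_T=\pi^*g^{B}\oplus T^{-2}g^{X}.
\end{equation}

\begin{theorem}[\cite{BC}, {\cite[Theorem 0.3]{Dai}}]\label{old}
One has
\begin{equation}\label{dai}
\lim_{T\to\infty}\eta(M,g_T)=2\int_BL(TB)\wedge\widetilde\eta+\eta(B;H)+\tau .
\end{equation}
Here $\widetilde\eta$ is the eta form of the fibres, $\eta(B;H)$ is the eta invariant of $B$ twisted by the cohomology of the fibres, and $\tau$ is the sum of the signatures of the pages $E_r$, $r\geq2$, of the Leray spectral sequence.
\end{theorem}

Bunke--Ma \cite{BM} extended this to compositions of fibrations. B.~Liu \cite{Liu1,Liu2} treated equivariant eta forms of general Dirac operators, and Liu--Zhan \cite{LZ} expressed the remainder by finite dimensional eta forms attached to an analytic spectral sequence. See \cite{Go} for a survey. All these formulas use a gap between $0$ and the rest of the fibrewise spectrum. The gap makes the eta form converge, and it separates the small eigenvalues from the large ones. Wittmann \cite{Wit} allows a single eigenvalue to cross zero, with a gap around it.

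There are two basic situations in which the spectrum may be continuous down to $0$. The first is that of infinite coverings and the $L^2$-eta invariant of Cheeger--Gromov \cite{CG}. There Azzali--Goette--Schick \cite{AGS} computed the large time limit of the fibrewise heat supertrace in general, and constructed the eta form under additional hypotheses on the spectral density. The second is that of foliations. For Riemannian foliations, the adiabatic limit of eta invariants is considered by K.~Liu--Zhang \cite{KZ}, and the leading heat asymptotics are due to Kordyukov \cite{Ko}. \'Alvarez L\'opez--Kordyukov \cite{AK} related the small eigenvalues on the compact manifold to the spectral sequence, extending Mazzeo--Melrose \cite{MM}. To our knowledge, the analogue of \eqref{dai} has not been established in either situation.

We prove it in the following setting, which includes both.

\begin{assumption}\label{ass}
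$M$ is a closed oriented Riemannian manifold of dimension $n=4k-1$, and $\hM\to M$ is a Galois covering with countable group $\Gamma$. The group $\Gamma$ acts by orientation preserving isometries on an oriented Riemannian manifold $B$ of dimension $b$, with $0<b<n$. The map $\pi:\hM\to B$ is a $\Gamma$-equivariant surjective Riemannian submersion.
\end{assumption}

The action on $B$ need not be free, faithful or proper. The metrics \eqref{gT} descend to $M$. Let $\eta_\Gamma(M,g_T)$ be the $L^2$-eta invariant, and let $\rho_\Gamma(M)=\eta_\Gamma(M,g_T)-\eta(M,g_T)$ be the Cheeger--Gromov invariant, which does not depend on the metric. Our main result, stated again in Theorem \ref{main}, is the following.

\begin{theorem}\label{intro}
Under Assumption \ref{ass} alone,
\begin{equation}\label{formula}
\lim_{T\to\infty}\eta_\Gamma(M,g_T)=2\int_0^\infty\!\Big(\int_ML(TB)\wedge\beta_u\Big)du+\eta_\Gamma(A_\infty)+\sum_{r\geq2}\tau_r .
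\end{equation}
Here $\beta_u$ is the integrand of the fibrewise eta form, $A_\infty$ is the signature operator of $B$ with coefficients in the $L^2$-harmonic forms of the fibres, and $\tau_r$ is the von Neumann signature of the $r$-th page of the spectral sequence of $L^2$-forms.
\end{theorem}

The convergence of the first two terms is part of the assertion. We need no condition on Novikov--Shubin invariants or determinant class.

If $\Gamma$ acts trivially on $B$, then $M\to B$ is a fibre bundle and $\hM$ is an arbitrary Galois covering of $M$. Subtracting \eqref{dai} gives a formula for $\rho_\Gamma$. For finite dimensional representations, such formulas are studied in \cite{Bo}.

\begin{corollary}
Let $M\to B$ be a fibre bundle as in Theorem \ref{old}. For every Galois covering of $M$,
\[
\rho_\Gamma(M)=2\int_0^\infty\!\int_ML(TB)\wedge\beta_u\,du-2\int_BL(TB)\wedge\widetilde\eta+\eta_\Gamma(A_\infty)-\eta(B;H)+\sum_{r\geq2}\tau_r-\tau .
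\]
\end{corollary}

A foliation is \emph{developable} if its lift to some Galois covering is given by the fibres of a submersion. A transversally oriented developable Riemannian foliation, with a bundle-like metric, satisfies Assumption \ref{ass}. Every Lie foliation is of this kind by Fedida's theorem \cite{Mo}.

\begin{corollary}\label{fol}
For such a foliation of $M$, the adiabatic limit of the ordinary eta invariant is
\[
\lim_{T\to\infty}\eta(M,g_T)=2\int_0^\infty\!\int_ML(TB)\wedge\beta_u\,du+\eta_\Gamma(A_\infty)+\sum_{r\geq2}\tau_r-\rho_\Gamma(M).
\]
If the lifted leaves carry no nonzero $L^2$-harmonic forms, the two middle terms vanish.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The last term in Corollary \ref{fol} cannot be omitted. Take Carri\`ere's flow \cite{Ca} on a hyperbolic torus bundle with its Sol metric. The lifted leaves are lines, and reflection in the leaf direction shows that $\beta_u$ contributes nothing. So only $-\rho_\Gamma(M)$ remains. The eta invariant of such a bundle is a Dedekind sum \cite{At}, and in general it is not zero.
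\item The gap is replaced by two facts. First, Lie derivatives commute with $d$, which makes the transversal heat expansion uniform in the size of the fibres. The rescaling follows \cite{BL,Dai,DLM}, and resolvent identities of the type we use appear in \cite{AKM}. The exchange of two limits along a contour is the usual strategy of \cite{BM,LZ}. Second, the spectral sequence is controlled by a smoothing operator that respects the filtration. This idea comes from Sarkaria \cite{Sa} and Masa \cite{Ma}.
\item The proof uses the de Rham complex throughout. We do not treat general Dirac operators, or Riemannian foliations that are not developable.
\end{enumerate}
\end{remark}

\textbf{Notation}. We put $m=2k-1$ and $\la\lambda\ra=(1+|\lambda|^2)^{1/2}$. Forms are complex valued. $H^j$ is the Sobolev space of forms on $\hM$, with norm $\|\cdot\|_j$, and $\Omega=\bigcap_jH^j$. We write
\[
(\alpha,\alpha')=\int_{\hM}\alpha\wedge\overline{\alpha'},
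\]
and we fix the sign of the Hodge star $\star$ by $\la\star\alpha,\alpha'\ra=(\alpha,\alpha')$.

\section{$L^2$-eta invariants and eta forms}

This section lists the known results that we use. Section 2.1 concerns von Neumann dimension, Section 2.2 eta invariants, and Section 2.3 local index theory.

\subsection{Von Neumann dimension}
Let $\cN$ be the von Neumann algebra of $\Gamma$. It acts on each $H^j$ and on $\Omega$. Every $\cN$-module, in the algebraic sense, has a dimension $\dimG$. A \emph{dimension isomorphism} is a map whose kernel and cokernel have dimension zero. For the following facts see \cite[Chapters 1, 2, 6, 8]{Lu}.
\begin{itemize}
\item[(D1)] $\dimG$ is additive in exact sequences. It is the supremum of the dimensions of finitely generated projective submodules, and on Hilbert modules it is the usual dimension. A submodule of a finite dimensional Hilbert module has the same dimension as its closure.
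\item[(D2)] A closed densely defined equivariant operator between finite dimensional Hilbert modules has no proper closed equivariant extension.
\item[(D3)] If $S$ is a $\Gamma$-Hilbert--Schmidt endomorphism of a Hilbert module, then the range of $1-S$ contains a closed submodule of finite codimension. The kernel and cokernel of $1-S$ have the same finite dimension.
\item[(D4)] If $w$ is a vector in a Hilbert module, there are projections $\mathsf p\in\cN$, with trace arbitrarily close to $1$, such that $x\mapsto x\mathsf pw$ extends from $\cN$ to a bounded map on $\ell^2\Gamma$.
\end{itemize}

\subsection{Eta invariants}
Let $D=d+d^*$ and $\Delta=D^2$ on $\hM$. The operator $A=\star d$ on $m$-forms is self-adjoint, and $A^2=d^*d$. If $f$ is odd, then $f(A)$ is $\star$ composed with the component of $f(D)$ from degree $m$ to degree $m+1$. The $L^2$-eta invariant is
\[
\eta_\Gamma=\frac2{\sqrt\pi}\int_0^\infty\Tr\big(Ae^{-s^2\Delta}\big)\,ds .
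\]
The pointwise trace of $Ae^{-s^2\Delta}$ is that of the full odd signature operator, since the other components of that operator change the degree.

By \cite[\S4]{CG}, $\eta_\Gamma-\eta$ is independent of the metric. By \cite{APS}, the difference of the eta invariants of two metrics on $M$ is the integral of the Chern--Simons form of $L$. The Levi-Civita connections of $g_T$ converge as $T\to\infty$, by a local computation \cite[\S4]{BC}. Hence the limit
\begin{equation}\label{exists}
\eta_\infty=\lim_{T\to\infty}\eta_\Gamma(M,g_T)
\end{equation}
exists.

\subsection{The eta form}
Since $M$ is compact, $\hM$, $B$ and the fibres of $\pi$ have uniformly bounded geometry. Let $\mathbb A_u$ be the Bismut superconnection of the vertical signature operator, scaled so that its part of degree zero is $u$ times that operator. The fibrewise operator $(\partial_u\mathbb A_u)\exp(-\mathbb A_u^2)$ has a smooth kernel. Take its pointwise trace on the diagonal, with the parity conventions and normalizing constants that give \eqref{dai}, and multiply by the vertical volume form. The result descends to a form $\beta_u$ on $M$. For closed fibres, $\widetilde\eta=\int_0^\infty\int_X\beta_u\,du$. The form $\pi^*L(TB)$ also descends to $M$, and we denote it by $L(TB)$.

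We use two pointwise results.
\begin{itemize}
\item[(L1)] \cite[Theorem 2.4]{BF} As $s\to0$, $\tr(Ae^{-s^2\Delta})(x,x)=O(s)$.
\item[(L2)] \cite[\S4]{BC}, \cite{Dai} Fix $u>0$. For the metric $\varepsilon^{-2}\pi^*g^B\oplus g^X$, the density $\pi^{-1/2}\tr(Ae^{-u^2\Delta})(x,x)\,dv$ converges as $\varepsilon\to0$ to the top degree part of $L(TB)\wedge\beta_u$.
\end{itemize}
These are stated in the references for compact manifolds, but their proofs do not use compactness. Statement (L1) concerns the local heat coefficients. In (L2), the density has a Laurent expansion in $\varepsilon$ (see Lemma \ref{model}). Its coefficients are finite sums of Duhamel integrals on $\R^b\times X$, built from the Taylor coefficients of the operator, and they converge under bounded geometry. The Getzler rescaling in \cite{BC} is an identity between those Taylor coefficients.

\section{The adiabatic limit formula}

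In Section 3.1 we define the limit operator, and in Section 3.2 the spectral sequence. Section 3.3 states the main result. The two propositions of this section are proved in Sections 5 and 6.

\subsection{The limit operator}
A form has bidegree $(p,q)$ if it has horizontal degree $p$ and vertical degree $q$. Then $d=d_0+d_1+d_2$, with components of bidegrees $(0,1)$, $(1,0)$ and $(2,-1)$. For $u,h>0$ let
\[
g_{u,h}=h^{-2}\pi^*g^B\oplus u^{-2}g^X .
\]
Multiplication of $(p,q)$-forms by $h^pu^q$ and a constant identifies $L^2(g_{u,h})$ with $L^2(g_1)$. It leaves $\star$ unchanged and turns $d$ and $D$ into
\begin{equation}\label{scal}
d_{u,h}=ud_0+hd_1+\frac{h^2}{u}d_2,\qquad D_{u,h}=uD_0+hD_1+\frac{h^2}uD_2,\qquad D_i=d_i+d_i^* .
\end{equation}
We write $A_{u,h}$ and $\Delta_{u,h}$ accordingly, and abbreviate the index $(T,1)$ to $T$.

Let $\cH$ be the kernel of $D_0$ in $L^2$. It consists of the $L^2$-forms on $B$ with values in the $L^2$-harmonic forms of the fibres. Let $P$ be the orthogonal projection onto $\cH$, and put $\cD=\cH\cap H^1$.

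\begin{proposition}\label{limit}
The operator $D_\infty=PD_1$ with domain $\cD$ is self-adjoint on $\cH$. The closure $d_\infty$ of $Pd_1|_{\cD}$ is the adjoint of $Pd_1^*|_{\cD}$. It is a Hilbert complex with Laplacian $\Delta_\infty=D_\infty^2$. If $f$ is continuous and rapidly decreasing, and $a$ is an invariant bundle endomorphism, then
\begin{equation}\label{trconv}
\lim_{T\to\infty}\Tr\big(af(D_T)\big)=\Tr\big(af(D_\infty)P\big),
\end{equation}
and this limit is finite.
\end{proposition}

The star operator preserves $\cH$ and $\cD$, and it conjugates $d_\infty$ to $\pm d_\infty^*$. So $A_\infty=\star d_\infty$ is self-adjoint on the $m$-forms in $\cH$. We put
\begin{equation}\label{etainf}
\eta_\Gamma(A_\infty)=\frac2{\sqrt\pi}\int_0^\infty\Tr\big(A_\infty e^{-h^2\Delta_\infty}\big)\,dh .
\end{equation}

\subsection{The spectral sequence}
Let $F^p\subset\Omega$ consist of the forms of horizontal degree at least $p$. This is a finite filtration of the complex $\Omega$ by $\cN$-modules, and it does not depend on the metric. Let $(E_r,d_r)$ be its spectral sequence. No closures are taken. By Stokes' formula, $(\cdot,\cdot)$ induces pairings between $E_r^{p,q}$ and $E_r^{b-p,n-b-q}$, for which $(d_rx,y)=\pm(x,d_ry)$. On the part $E_r^m$ of total degree $m$, the form
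\[
Q_r(x,y)=(d_rx,y)
\]
is Hermitian. Let $i_r^\pm$ be the supremum of the dimensions of the submodules on which $\pm Q_r$ is positive definite.

\begin{proposition}\label{ss}
There are finite dimensional Hilbert modules $\ker D_\infty=\sE_2\supset\sE_3\supset\cdots$, invariant under $\star$, and dimension isomorphisms $E_r\to\sE_r$ that preserve bidegrees and pairings. For $r\geq2$,
\begin{equation}\label{rank}
i_r^++i_r^-=\dimG d_r(E_r^m)<\infty .
\end{equation}
\end{proposition}

\begin{definition}
For $r\geq2$ we put $\tau_r=i_r^+-i_r^-$.
\end{definition}

These real numbers depend only on the equivariant fibration and the orientation, and they vanish for $r>b$. The $\sE_r$ play the role of the bundles with the same name in \cite{LZ}.

\subsection{The main result}

\begin{theorem}\label{main}
Under Assumption \ref{ass}, the integral \eqref{etainf} converges absolutely. The function
\[
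I(U)=2\int_0^U\!\Big(\int_ML(TB)\wedge\beta_u\Big)du
\]
has a limit as $U\to\infty$, and
\[
\lim_{T\to\infty}\eta_\Gamma(M,g_T)=\lim_{U\to\infty}I(U)+\eta_\Gamma(A_\infty)+\sum_{r\geq2}\tau_r .
\]
\end{theorem}

\section{The proof of Theorem \ref{main}}

In Section 4.1 we introduce a function of two parameters. In Section 4.2 we state three intermediate results, and in Section 4.3 we deduce the theorem from them.

\subsection{The fundamental function}
Put
\[
\varphi(\lambda)=\frac2{\sqrt\pi}\int_1^\infty\lambda e^{-s^2\lambda^2}ds,\qquad \Phi(u,h)=\Tr\varphi(A_{u,h}).
\]
The function $\varphi$ is odd and rapidly decreasing. It is continuous away from $0$, and $\varphi(0\pm)=\pm1$. Since $sA_{u,h}=A_{su,sh}$, with $\varepsilon=h/u$ we have
\begin{equation}\label{split}
\eta_\Gamma(M,g_{u/h})=\frac2{\sqrt\pi}\int_0^u\Tr\big(A_{1,\varepsilon}e^{-v^2\Delta_{1,\varepsilon}}\big)dv+\Phi(u,h).
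\end{equation}

Let $N$ be multiplication by the horizontal degree. Then $h\partial_hd_{u,h}=[N,d_{u,h}]$ and $\star N=(b-N)\star$. So $h\partial_hA=(b-N)A-AN$ for $A=A_{u,h}$. The usual variation formula \cite[\S4]{CG} gives
\[
h\,\partial_h\Tr\big(Ae^{-s^2\Delta}\big)=\partial_s\Tr\big((b-2N)\,sAe^{-s^2\Delta}\big).
\]
As $s\to\infty$, the last trace tends to zero by dominated convergence, and it is bounded locally uniformly in $h$. Integrating over $s\geq1$ we get
\begin{equation}\label{var}
\partial_h\Phi=-\gamma,\qquad \gamma(u,h)=\frac2{\sqrt\pi\,h}\Tr\big((b-2N)A_{u,h}e^{-\Delta_{u,h}}\big).
\end{equation}

\subsection{Intermediate results}

\begin{theorem}\label{int1}
For every $U>0$,
\[
\lim_{\varepsilon\to0}\frac2{\sqrt\pi}\int_0^U\Tr\big(A_{1,\varepsilon}e^{-v^2\Delta_{1,\varepsilon}}\big)dv=I(U).
\]
\end{theorem}

\begin{theorem}\label{int2}
There are functions $c_j(u)$ and a constant $C$ such that, for all $u\geq1$ and $0<h\leq1$,
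\[
\Big|\gamma(u,h)-\sum_{j=1}^{b+1}c_j(u)h^{-j}\Big|\leq C .
\]
\end{theorem}

\begin{theorem}\label{int3}
$\displaystyle\lim_{T\to\infty}\Phi(T,1)=\Tr\varphi(A_\infty)+\sum_{r\geq2}\tau_r$.
\end{theorem}

The first two are proved in Section 5 and the third in Section 6.

\subsection{Exchange of the limits}
Fix $u\geq1$. By \eqref{exists}, \eqref{split} and Theorem \ref{int1}, $\Phi(u,h)$ tends to $\eta_\infty-I(u)$ as $h\to0$. By \eqref{var}, $\int_h^1\gamma(u,t)\,dt$ therefore has a finite limit. This forces $c_j(u)=0$ for all $j$ in Theorem \ref{int2}. Hence $|\gamma|\leq C$ for all $u\geq1$ and $h\leq1$, and
\begin{equation}\label{key}
\eta_\infty-I(u)=\Phi(u,1)+\int_0^1\gamma(u,h)\,dh .
\end{equation}

Now fix $h$ and let $u\to\infty$. Since $D_{u,h}=hD_{u/h}$, \eqref{trconv} gives
\[
\gamma(u,h)\longrightarrow\frac2{\sqrt\pi}\Tr\big((b-2N)A_\infty e^{-h^2\Delta_\infty}\big)=\frac2{\sqrt\pi}\Tr\big(A_\infty e^{-h^2\Delta_\infty}\big).
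\]
The equality holds because $A_\infty N=(b-1-N)A_\infty$. In particular the integrand of \eqref{etainf} is bounded on $(0,1]$. On $[1,\infty)$ it is absolutely integrable, with integral $\Tr\varphi(A_\infty)$, because $\Tr|\varphi|(A_\infty)<\infty$.

By dominated convergence and Theorem \ref{int3}, the right side of \eqref{key} tends to $\eta_\Gamma(A_\infty)+\sum_r\tau_r$. This proves Theorem \ref{main}. \qed

\section{Uniform estimates}

In Section 5.1 we study a model operator near one fibre, and in Section 5.2 we transfer the estimates to $\hM$. Section 5.3 proves Theorems \ref{int1} and \ref{int2}, and Section 5.4 proves Proposition \ref{limit}.

\subsection{The model operator}
Let $2r_0$ be smaller than the injectivity radius of $B$. Fix $y\in B$, and put $X=\pi^{-1}(y)$. Use normal coordinates $z$ at $y$ and horizontal transport along radial geodesics. Over $|z|<2r_0$ the metric $g_1$ then takes the form
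\[
g^B_z(dz)+g_z^X(dx+\theta_z\,dz),\qquad\theta_0=0 .
\]
Modify the coefficients for $|z|>r_0$, so that they are defined on all of $\R^b$, with bounded derivatives and uniformly positive metrics. Substituting $z=hY$, we get complete metrics on $\R^b\times X$,
\[
G_{u,h}=g^B_{hY}(dY)+u^{-2}g^X_{hY}(dx+h\theta_{hY}\,dY),\qquad u\geq1,\quad 0\leq h\leq1 .
\]
For $h>0$, $G_{u,h}$ agrees with $g_{u,h}$ on $|Y|\leq r_0/h$. All estimates below are uniform in $y$, $u$ and $h$.

Express forms in terms of $dY$ and $u^{-1}dx$, and drop a constant factor from the volume form. Then $d=d_Y+ud_X$. The inner product is the product one composed with a positive endomorphism field $\mu$, which is a smooth function of $(hY,h/u,x)$.

Call an endomorphism field \emph{bounded} if all its derivatives on $\R^b\times X$ are uniformly bounded. Then $\mu^{\pm1}$ are bounded, and each $h$-derivative of $\mu$ is a polynomial in $Y$ with bounded coefficients. In this subsection, $\delta$ is the adjoint of $d$, $D=d+\delta$, $R_\zeta=(D-\zeta)^{-1}$, and $H^j$ is the ordinary Sobolev space of $\R^b\times X$.

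\begin{lemma}\label{model}
\begin{enumerate}
\item $\|s\|_1\leq C(\|Ds\|+\|s\|)$, and $R_{\pm i}^l:H^0\to H^l$ is uniformly bounded for every $l$.
\item Let $f$ be holomorphic and rapidly decreasing on the strip $|\operatorname{Im}\zeta|\leq1$. The kernel of $f(D)$ at $((0,x),(0,x))$ is smooth in $h\in[0,1]$. Each $h$-derivative is bounded by $C\sup_\zeta\la\zeta\ra^l|f(\zeta)|$ for some $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many $\Gamma$-invariant vertical vector fields on $\hM$ that span the vertical bundle. Restrict them to $X$ and extend them independently of $Y$. Let $\cL$ be the Lie derivative along one of these or along some $\partial/\partial Y_i$. Iterates of such operators define the Sobolev norms. We have
\[
[\cL,d]=0,\qquad\cL=d\iota+\iota d,\qquad[\cL,\iota]=0,\qquad\cL^*=-\cL+a ,
\]
with bounded endomorphisms $\iota$ and $a$. Here $\iota$ is the contraction, divided by $u$ for a vertical field. The adjoint of the first identity is $[\cL,\delta]=[a,\delta]$. Hence, for compactly supported $s$,
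\begin{align*}
\|\cL s\|^2&=\la\cL s,\iota ds\ra+\la\delta\cL s,\iota s\ra\\
&=\la\cL s,\iota ds\ra+\la\delta s,(a-a^*)\iota s-\iota\cL s\ra+\la as,\cL s-\iota ds\ra .
\end{align*}
Since $\|Ds\|^2=\|ds\|^2+\|\delta s\|^2$, this proves the first inequality.

Let $|\operatorname{Im}\zeta|=1$. A \emph{word} is a product of bounded endomorphisms and of factors $R_{\pm\zeta}$, $dR_{\pm\zeta}$ and $R_{\pm\zeta}d$. Its \emph{weight} is the number of factors of the first kind $R_{\pm\zeta}$. We allow sums of words with coefficients polynomial in $\zeta$. The $L^2$-norm of a word is bounded by a polynomial in $|\zeta|$. Writing $R=R_\zeta$, we have
\begin{gather*}
\delta R=1+\zeta R-dR,\qquad R\delta=1+\zeta R-Rd,\\
dR\delta=\zeta(dR)(R_{-\zeta}\delta),\qquad\delta Rd=\zeta(\delta R)(R_{-\zeta}d).
\end{gather*}
The last two identities follow from $R=(D+\zeta)(\Delta-\zeta^2)^{-1}$ and $dD\delta=\delta Dd=0$. So these four operators are sums of words.

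Suppose that a derivation $\partial$ satisfies $\partial d=0$ and $\partial\delta=[a,\delta]$. Then
\begin{equation}\label{der}
\begin{aligned}
\partial R&=(R\delta)aR-Ra(\delta R),\\
\partial(dR)&=(dR\delta)aR-(dR)a(\delta R),\\
\partial(Rd)&=(R\delta)a(Rd)-Ra(\delta Rd).
\end{aligned}
\end{equation}
Apply this with $\partial=[\cL,\cdot\,]$. It shows that the commutator of $\cL$ with a word is a sum of words of no smaller weight. By induction, words are bounded on every $H^j$ with $j\geq0$. With the first inequality, it follows that $R$ maps $H^j$ to $H^{j+1}$. Adjoints of words are sums of words, so the same holds for negative $j$. Thus a word of weight $l$ maps $H^j$ to $H^{j+l}$, with norm bounded by a polynomial in $|\zeta|$. This completes (1).

The commutators $[Y_i,d]$ and $[Y_i,\delta]$ are bounded endomorphisms. So commutation with $Y_i$ also takes words to sums of words of no smaller weight. Formula \eqref{der} applies to $\partial=\partial_h$ with $a=-\mu^{-1}\partial_h\mu$, which is a polynomial in $Y$ with bounded coefficients. Move all polynomials to the left. We find that each $h$-derivative of $R_i^lR_\zeta$, as an operator between polynomially weighted Sobolev spaces, is a sum of polynomials in $Y$ times words of weight at least $l$. Finally,
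\[
f(D)=\frac1{2\pi i}\int f(\zeta)(\zeta-i)^l\,R_i^lR_\zeta\,d\zeta ,
\]
where the integral is over the suitably oriented boundary of the strip. Taking $l>n+1$ and using the Sobolev inequality gives (2).
\end{proof}

\subsection{Estimates on the covering}
Kernels on $\hM$ are taken with respect to the volume form of $g_1$.

\begin{lemma}\label{global}
There are $C$ and $l$ such that the following hold for $T,u\geq1$ and $0<h\leq1$.
\begin{enumerate}
\item $\|s\|_1\leq C(\|D_Ts\|+\|s\|)$.
\item The kernel of $f(D_{u,h})$ is bounded by $Ch^{-b}\sup_{\R}\la\lambda\ra^{2l}|f(\lambda)|$. For $h=1$, so are its first derivatives.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use Lemma \ref{model}(1) and functions $\chi_j$ on $B$ with $\sum\chi_j^2=1$, supports of radius $r_0$, bounded overlap and bounded derivatives. The commutators $[D_T,\chi_j]$ are uniformly bounded. The frames used on $\hM$ and on the model differ by bounded endomorphisms, which are the identity at $Y=0$.

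For (2), take $l=n+2$. Convolve $\la\lambda\ra^{-l}$ with a nonzero nonnegative Schwartz function whose Fourier transform is supported in $[-r_0/2,r_0/2]$. The result $\psi$ is bounded above and below by positive multiples of $\la\lambda\ra^{-l}$. By finite propagation speed, the values of $\psi(D_{u,h})s$ near $X$ can be computed on the model. By Lemma \ref{model}(1), $\psi(D_{u,h})$ maps $L^2$ to $C^0$ with norm at most $Ch^{-b/2}$. For $h=1$ it maps $L^2$ uniformly to $C^1$. Now write $f=\psi\cdot(f/\psi^2)\cdot\psi$.
\end{proof}

\subsection{Proof of Theorems \ref{int1} and \ref{int2}}
Let $f(\lambda)=\lambda e^{-\lambda^2}$. Write $f=f_1+f_2$ by cutting off the Fourier transform smoothly at distance $r_0/h$. At points of $X$, the kernels of $f_1(D)$ on $\hM$ and on the model agree, up to the factor $h^{-b}$ coming from the volume form. All seminorms of $f_2$ on the strip are $O(h^\infty)$. By Lemmas \ref{model} and \ref{global}, the function $h^bf(D_{u,h})(x,x)$ therefore differs from the model kernel by $O(h^\infty)$, uniformly in $u\geq1$ and $x$.

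Apply Taylor's formula to the model kernel, with a remainder $O(h^{b+1})$. Multiply by $(b-2N)\star$, take the trace on $m$-forms and integrate over $M$. This proves Theorem \ref{int2}.

For Theorem \ref{int1}, let $\kappa(v,\varepsilon,x)$ be $\varepsilon^{-b}$ times the pointwise trace of $Ae^{-v^2\Delta}$ for the metric $G_{1,\varepsilon}$ at $(0,x)$. By the same argument, it differs from the corresponding trace on $\hM$ by $O((v\varepsilon)^\infty)$ for $v\leq U$.

The function $v^{n+1}\varepsilon^b\kappa$ is smooth on $[0,U]\times[0,1]$, with derivatives bounded uniformly in $x$. Away from $v=0$ this follows from Lemma \ref{model}. Near $v=0$ it is the usual heat expansion for a smooth family of metrics. By (L1) this function is divisible by $v^{n+1}$, and by (L2) it is divisible by $\varepsilon^b$. So $\kappa$ is uniformly bounded. Dominated convergence and (L2) give Theorem \ref{int1}. \qed

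\subsection{Proof of Proposition \ref{limit}}
Let $w\in L^2$ and $s_T=(D_T\mp i)^{-1}w$. By Lemma \ref{global}, $s_T$ is bounded in $H^1$. So \eqref{scal} gives $\|D_0s_T\|=O(1/T)$, and every weak limit point $s$ lies in $\cD$. Since $PD_0=0$ on $H^1$, we get $(PD_1\mp i)s=Pw$.

The operator $PD_1$ is symmetric on $\cD$, and we have shown that $PD_1\mp i$ are onto $\cH$. Hence it is densely defined and self-adjoint, and $s$ is unique. Moreover
\[
\|s_T\|^2=|\operatorname{Im}\la w,s_T\ra|\longrightarrow|\operatorname{Im}\la w,s\ra|=\|s\|^2 ,
\]
so $s_T\to s$ in norm. By the Stone--Weierstrass theorem, $f(D_T)\to f(D_\infty)P$ strongly for every $f\in C_0(\R)$. If $f$ decreases rapidly, the kernels are uniformly bounded in $C^1$ by Lemma \ref{global}. They therefore converge locally uniformly, which proves \eqref{trconv}.

The operators $(\Delta_T+1)^{-1}$ preserve the total degree, so $\Delta_\infty$ does too. Comparing degrees in $D_\infty^2$, we see that $Pd_1$ and $Pd_1^*$ have square zero on the domain of $\Delta_\infty$. Hence they commute with its spectral projections $\Pi_\lambda=1_{[0,\lambda]}(\Delta_\infty)$, whose ranges lie in $\cD$. If $s$ is in the domain of the adjoint of $Pd_1^*$, then $\Pi_\lambda s\to s$ in the graph norm. The remaining assertions follow. \qed

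\section{The spectral sequence and the small spectrum}

In Section 6.1 we construct a filtered smoothing operator. In Section 6.2 we use it to prove Proposition \ref{ss}. Section 6.3 proves Theorem \ref{int3}.

\subsection{A filtered smoothing operator}

\begin{lemma}\label{smooth}
There are $\Gamma$-equivariant operators $S$ and $K$, bounded on every $H^j$ with $j\geq0$, such that
\[
1-S=dK+Kd,\qquad SF^p\subset F^p,\qquad KF^p\subset F^{p-1}.
\]
The operator $S$ has a smooth kernel supported near the diagonal. In particular it is $\Gamma$-Hilbert--Schmidt and maps $L^2$ to $\Omega$.
\end{lemma}

\begin{proof}
Let $\mathcal T=\pi^*TB\oplus TX$. For $(v,w)\in\mathcal T_x$, transport the vertical exponential $\exp^X_x(w)$ horizontally along the geodesic with initial vector $v$, and call the result $e(x,v,w)$. Put $e_t(x,v,w)=e(x,tv,tw)$.

Choose invariant Thom forms on $TB$ and on $TX$ with small supports, built from the metric connections. Let $\Theta$ be the product of their pullbacks to $\mathcal T$. Define
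\[
S\alpha=\int_{\mathcal T/\hM}e^*\alpha\wedge\Theta .
\]
With $e_0$ in place of $e$, this formula gives $\alpha$. Let $K$ be the chain homotopy obtained from $e_t$ by integrating over $t\in[0,1]$.

The map $(v,w)\mapsto e(x,v,w)$ is a diffeomorphism near $0$, so $S$ has a smooth kernel. In a local trivialization of $\mathcal T$, the operator $K$ is an integral, over a compact set of parameters, of pullbacks by local diffeomorphisms followed by bundle maps. So it is bounded on each $H^j$.

The map $\pi\circ e$ factors through $TB$. So for $\alpha\in F^p$, the form $e^*\alpha\wedge\Theta$ lies in the ideal generated by the $(p+b)$-forms on $TB$. In local coordinates, each such form contains at least $p$ differentials of coordinates on $B$. These pass through the fibre integral, so $S\alpha\in F^p$. For $K$, one of the differentials may be $dt$.
\end{proof}

\subsection{Proof of Proposition \ref{ss}}
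Let $S_0$ and $K_0$ be the components of $S$ and $K$ of bidegrees $(0,0)$ and $(-1,0)$. They commute and anticommute with $d_0$, respectively. On $d_0$-closed forms in $H^1$, modulo the range of $d_0$,
\begin{equation}\label{hom}
1-S_0=d_1K_0+K_0d_1 .
\end{equation}
Let $Z$ be the kernel of $d_0$ in $L^2$, and let $Z'$ be the closure of $d_0\Omega$. Then $Z=Z'\oplus\cH$, and $E_1=(Z\cap\Omega)/d_0\Omega$.

\smallskip
\emph{Step 1: a chain map.} For $w\in\cD$ we have $d_0^*d_1^*w=-d_1^*d_0^*w=0$, so $d_1^*w\perp Z'$. For $\alpha\in Z\cap H^1$ it follows that
\[
\la Pd_1\alpha,w\ra=\la\alpha,d_1^*w\ra=\la P\alpha,Pd_1^*w\ra .
\]
Thus $P\alpha\in\dom d_\infty$ and $d_\infty P\alpha=Pd_1\alpha$. In particular, $P:E_1\to\dom d_\infty$ is a chain map.

\smallskip
\emph{Step 2: its cokernel is acyclic.} By \eqref{hom} and Step 1,
\[
1-PS_0=d_\infty PK_0+PK_0d_\infty
\]
on $\cD$. Since $\cD$ is a core, this holds on $\dom d_\infty$. The operator $PS_0$ takes values in $PE_1$, and $PK_0$ preserves $PE_1$. So $PK_0$ contracts the cokernel.

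\smallskip
\emph{Step 3: its kernel has cohomology of dimension zero.} The kernel $\mathcal K$ fits into the exact sequence
\begin{equation}\label{exact}
0\longrightarrow\Omega/(Z\cap\Omega)\xrightarrow{\ d_0\ }Z'\cap\Omega\longrightarrow\mathcal K\longrightarrow0 ,
\end{equation}
on which $J=1-S_0$ acts. Since $S_0$ is smoothing, the kernel and cokernel of $J$ on the first two modules are the same as on the Hilbert modules $L^2/Z$ and $Z'$. By (D3), on each of them the kernel and cokernel have equal finite dimension.

The cokernel of $J$ on $\mathcal K$ is $Z'/(JZ'+d_0\Omega)$. Here $JZ'$ contains a closed submodule of finite codimension, and $d_0\Omega$ is dense. So this cokernel has dimension zero by (D1). By the snake lemma and additivity, the kernel of $J$ on $\mathcal K$ has dimension zero as well.

Thus $J$ induces a dimension isomorphism on $H(\mathcal K)$. By \eqref{hom} it also induces zero. Hence $\dimG H(\mathcal K)=0$.

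\smallskip
\emph{Step 4: the second page.} By Steps 2 and 3, $E_2\to H(\dom d_\infty)$ is a dimension isomorphism. The spectral projections of $\Delta_\infty$ have finite dimension by \eqref{trconv}. So (D1) shows that the harmonic projection $H(\dom d_\infty)\to\sE_2$ is a dimension isomorphism. Let $\iota_2$ be the composite. It preserves the pairing, because limits of exact forms pair trivially with closed forms, both for $d_0$ and for $d_\infty$.

\smallskip
\emph{Step 5: the higher pages.} Suppose that $\iota_r:E_r\to\sE_r$ has been constructed. Its image is dense, and the pairing on $\sE_r$ is nondegenerate. The identity $(d_rx,y)=\pm(x,d_ry)$ then shows that $d_r$ descends to a closable operator on $\iota_rE_r$. Let $\bar d_r$ be its closure. By (D2), $\bar d_r^{\,*}=\pm\star\bar d_r\star$. So
\[
\sE_{r+1}=\ker\bar d_r\cap\ker\bar d_r^{\,*}
\]
is invariant under $\star$. By (D1), $\iota_r$ followed by orthogonal projection induces a dimension isomorphism $E_{r+1}\to\sE_{r+1}$. It preserves the pairing, as in Step 4.

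Finally, $A_r=\star\bar d_r$ is self-adjoint on $\sE_r^m$, and $Q_r(x,y)=\la A_r\iota_rx,\iota_ry\ra$. So $i_r^\pm$ are the dimensions of the positive and negative spectral subspaces of $A_r$. Their sum is the dimension of the range of $A_r$, which proves \eqref{rank}. \qed

\subsection{Proof of Theorem \ref{int3}}
Put $i^\pm=\sum_{r\geq2}i_r^\pm$. Let $\nu^\pm(T,\lambda)$ be the dimension of the spectral subspace of $\pm A_T$ for the interval $(0,\lambda)$.

\begin{lemma}\label{upper}
$\displaystyle\lim_{\lambda\to0}\limsup_{T\to\infty}\big(\nu^+(T,\lambda)+\nu^-(T,\lambda)\big)\leq i^++i^-$.
\end{lemma}

\begin{proof}
Let $n_j(T,\lambda)$ be the dimension of the spectral subspace of $\Delta_T$ on $j$-forms for $(0,\lambda^2)$. By the Hodge decomposition,
\[
\nu^++\nu^-=\sum_{j\leq m}(-1)^{m-j}n_j .
\]
The complex $\Omega$ is homotopy equivalent to the finite dimensional spectral subcomplex of $\Delta_T$ for $[0,1]$. So by (D1), the harmonic $j$-forms have dimension $\dimG H^j(\Omega)=\dimG E^j_\infty$.

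Let $T\to\infty$, with $\lambda^2$ not an eigenvalue of $\Delta_\infty$, and then let $\lambda\to0$. By \eqref{trconv} and Proposition \ref{ss}, $n_j$ tends to $\dimG E_2^j-\dimG E_\infty^j$. The alternating sum of these numbers is $\sum_{r\geq2}\dimG d_r(E_r^m)$. Now use \eqref{rank}.
\end{proof}

\begin{lemma}\label{lower}
For every $\lambda>0$, $\displaystyle\liminf_{T\to\infty}\nu^\pm(T,\lambda)\geq i^\pm$.
\end{lemma}

\begin{proof}
We treat the positive sign. In this proof we do not rescale forms, and $\|\cdot\|_{g_T}$ is the $L^2$-norm of $g_T$. Let
\[
W=\bigoplus_{2\leq r\leq b}\ \bigoplus_p\ \{\alpha\in F^p\Omega^m:\ d\alpha\in F^{p+r}\}.
\]
This module maps onto $\bigoplus_rE_r^m$. The form $\bigoplus_rQ_r$ pulls back to
\[
Q(w)=\sum_{r,p}(d\alpha_{p,r},\alpha_{b-r-p,r}),\qquad w=(\alpha_{p,r}).
\]

Fix $\epsilon>0$. Choose a finitely generated projective submodule of $\bigoplus_rE_r^m$ on which the form is positive definite, of dimension greater than $i^+-\epsilon$. Lift its generators to $W$, and apply (D4) in the $H^1$-completion of $W$. This gives a bounded map from a finite sum of copies of $\ell^2\Gamma$ to that completion. The pullback of $Q$ is bounded and nonnegative, and its support has dimension greater than $i^+-2\epsilon$. Passing to a spectral subspace, we obtain a Hilbert submodule $V$ of the completion and a constant $c>0$ with
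\[
\dimG V>i^+-3\epsilon,\qquad Q(w)\geq c\|w\|_1^2\quad\text{for }w\in V .
\]

For $w\in V$ put
\[
\alpha_T=\sum_{r,p}T^{p+(r-b)/2}\alpha_{p,r}.
\]
By Stokes' formula, $(d\alpha_{p,r},\alpha_{p',r'})$ vanishes unless both $p+p'+r\leq b$ and $p+p'+r'\leq b$. Its coefficient in $(d\alpha_T,\alpha_T)$ is $T$ to the power
\[
\tfrac12(p+p'+r-b)+\tfrac12(p+p'+r'-b).
\]
For a nonzero term this exponent is at most $0$, with equality exactly when $r=r'=b-p-p'$. Hence
\begin{equation}\label{q1}
\la A_T\alpha_T,\alpha_T\ra_{g_T}=(d\alpha_T,\alpha_T)=Q(w)+O(T^{-1/2})\|w\|_1^2 .
\end{equation}

The squared norm of a form of vertical degree $q$ scales by $T^{2q-(n-b)}$. The components of $d\alpha_{p,r}$ have $q\leq m+1-p-r$, and $n=2m+1$. So
\[
\big\|T^{p+(r-b)/2}d\alpha_{p,r}\big\|_{g_T}^2\leq CT^{1-r}\|w\|_1^2 .
\]
Since $r\geq2$, it follows that
\begin{equation}\label{q2}
\|A_T\alpha_T\|_{g_T}^2\leq CT^{-1}\|w\|_1^2 .
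\end{equation}

By \eqref{q1} and \eqref{q2}, for large $T$ the quadratic form of $A_T-\lambda^{-1}A_T^2$ is positive at $\alpha_T$ for every nonzero $w\in V$. The function $t-t^2/\lambda$ is positive only on $(0,\lambda)$. Therefore the map $w\mapsto1_{(0,\lambda)}(A_T)\alpha_T$ is injective, and $\nu^+(T,\lambda)\geq\dimG V$.
\end{proof}

Lemmas \ref{upper} and \ref{lower} together give
\begin{equation}\label{small}
\lim_{\lambda\to0}\limsup_{T\to\infty}\big|\nu^\pm(T,\lambda)-i^\pm\big|=0 .
\end{equation}
Let $\chi_\lambda$ be an even continuous function with values in $[0,1]$, supported in $(-\lambda,\lambda)$ and equal to $1$ on $[-\lambda/2,\lambda/2]$. The function $(1-\chi_\lambda)\varphi$ is odd, continuous and rapidly decreasing. So \eqref{trconv} gives
\[
\Tr\big((1-\chi_\lambda)\varphi\big)(A_T)\longrightarrow\Tr\big((1-\chi_\lambda)\varphi\big)(A_\infty).
\]
As $\lambda\to0$, the right side tends to $\Tr\varphi(A_\infty)$. Since $\varphi(0\pm)=\pm1$, \eqref{small} gives
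\[
\lim_{\lambda\to0}\limsup_{T\to\infty}\big|\Tr(\chi_\lambda\varphi)(A_T)-(i^+-i^-)\big|=0 .
\]
Adding the two parts proves Theorem \ref{int3}. \qed

\end{document}
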